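\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{defn}{Definition}[section]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{ex}[defn]{Example}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{rems}[defn]{Remarks}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Fin}{\operatorname{Fin}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\norm}[1]{\left\|#1\right\|}
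\newcommand{\ip}[1]{\left\langle#1\right\rangle}

\title[Unitarily representable groups and II$_1$ factors]{A unitarily representable group which is not the outer automorphism group of a II$_1$ factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a closed abelian subgroup of the unitary group of $\ell^2$ which is not isomorphic, as a Polish group, to the outer automorphism group of any full II$_1$ factor. It follows that a closed subgroup of such an outer automorphism group need not be one itself. Using spectral gap, we lift sufficiently small closed abelian subgroups of $\Out(M)$ to continuous actions. From the measurable cohomology of a product of two trees we obtain a proper closed subgroup of the measure algebra, all of whose trace preserving actions extend to the whole measure algebra. Its countable power is the required example. The construction also gives a closed group of measure preserving transformations which is not isomorphic to a centraliser group.
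\end{abstract}

\maketitle

\section{Introduction}

A II$_1$ factor $M$ with separable predual is \emph{full} if its inner automorphisms form a closed subgroup of $\Aut(M)$. The quotient $\Out(M)$ is then a Polish group (\cite{connes74}). The realisation problem, raised in Section 7.4 of \cite{PV08}, asks which Polish groups are obtained in this way. Deformation/rigidity theory has supplied compact abelian groups (\cite{IPP}), compact groups (\cite{FV}), countable groups (\cite{PV08}, \cite{vaes08}), closed subgroups of $S_\infty$ and unitary groups of von Neumann algebras (\cite{PV22}), and all second countable locally compact groups (\cite{vaes24}). Novac and Vaes have recently treated the corresponding problem in type III$_1$ (\cite{NV}).

These results can now be explained by a single mechanism. A \emph{centraliser group} is a Polish group isomorphic to the centraliser of an ergodic probability measure preserving action of a countable group. Deprez showed that every centraliser group is an outer automorphism group (\cite{deprez}, see also \cite{PV22}), and all the groups listed above are centraliser groups (\cite{vaes24}). In particular they are \emph{unitarily representable}, that is, isomorphic to closed subgroups of $\cU(\ell^2)$ with the strong topology.

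This leaves the question of whether every unitarily representable Polish group can be realised. A positive answer would contain all of the results above. Moreover $\cU(\ell^2)$ is itself an outer automorphism group, so the question cannot be decided by any restriction on $\Out(M)$ which passes to closed subgroups. We show that the answer is negative. There is a closed subgroup $G$ of the measure algebra $L^0([0,1];\Z/2\Z)$ which is not isomorphic to $\Out(M)$, or even to a retract of $\Out(M)$, for any full II$_1$ factor $M$ (Theorem \ref{main}). The reason is that a factor on which $G$ acts by outer automorphisms is forced to have further outer automorphisms.

Section 2 contains definitions and the facts about full factors and modules that we need. In Section 3 we show that a sufficiently small closed abelian subgroup of $\Out(M)$ lifts to a continuous action on a factor with the same outer automorphism group. Lifting theorems for countable amenable groups are well known (see \cite{popa} and its references); the point here is continuity. The proof combines the averaging used for approximate representations in \cite{GH} and \cite{DOT} with a convexity argument going back to Christensen (\cite{christensen}). Spectral gap plays a role similar to that of expansion in the rounding of unique games (\cite{AKKSTV}).

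In Section 4 we describe the unitary representations of a measure algebra by random finite sets. This is the analogue for $\Z/2\Z$ of Solecki's theorem on $L^0(\mu,\mathbb{T})$ (\cite{solecki}), and our short proof is in the spirit of Tsirelson's work on spectral sets (\cite{tsirelson}). We then use an argument of Pisier (\cite{pisier}) to obtain an $L^4$ density result.

In Section 5 we consider the group $\cC$ of measurable $2$-cochains modulo $2$ for an action of $F_3\times F_3$, and the closure $\cB$ of the coboundaries. Cohomology with coefficients in a measure algebra has been studied, for other purposes, by Gohla and Thom (\cite{GT}). Counting in finite models, as in sofic entropy theory (\cite{bowen}), shows that $\cB\neq\cC$. In Section 6 we prove that every trace preserving action of $\cB$ nevertheless extends to $\cC$.

In Section 7 we deduce that $\cB$ is not a centraliser group, and that $G=\cB^\N$ is not an outer automorphism group.

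\section{Preliminaries}

Finite von Neumann algebras will have separable preduals. For a von Neumann algebra $P$ with a faithful normal tracial state $\tau$, the group $\Aut(P,\tau)$ carries the topology of pointwise $\norm{\cdot}_2$-convergence. It is a closed subgroup of the unitary group of $L^2(P)$. We will use two standard facts: a continuous surjective homomorphism of Polish groups is open, and a subgroup of a Polish group which is Polish in the relative topology is closed (\cite{BK}, Section 1.2).

\begin{defn} Let $G$ be a Polish group.
\begin{itemize}
\item[(i)] $G$ is \emph{realisable} if it is topologically isomorphic to $\Out(M)$ for some full II$_1$ factor $M$.
\item[(ii)] $G$ is a \emph{centraliser group of finite type} if it is topologically isomorphic to the centraliser in $\Aut(P,\tau)$ of a subgroup $\Lambda$, for some $(P,\tau)$.
\item[(iii)] $G$ is a \emph{retract} of a topological group $O$ if there are continuous homomorphisms $\iota:G\to O$ and $r:O\to G$ with $r\circ\iota=\id$.
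\end{itemize}
\end{defn}

Part (ii) is taken from \cite{NV}. Abelian $P$ gives the centraliser groups of the introduction. Fullness will enter through the following theorem of Connes (\cite{connes74}, and \cite{connes76}, Theorem 2.1).

\begin{thm}\label{gap} Let $M$ be a full II$_1$ factor. There are unitaries $u_1,\ldots,u_m\in M$ and a constant $K$ such that
$$\norm{x-\tau(x)1}_2\leq K\max_i\norm{xu_i-u_ix}_2\qquad(x\in M).$$
\end{thm}

Let $\Omega\in L^2(M)$ be the trace vector and let $\rho(a)$ denote right multiplication by $a\in M$. Suppose $M$ acts normally and unitally on a nonzero Hilbert space $\cK$, not necessarily separable. Its commutant is a type II factor, with a normal semifinite trace determined by
$$\Tr(WW^*)=\norm{W\Omega}^2$$
for all bounded $M$-linear maps $W:L^2(M)\to\cK$. For two such maps we therefore have
\begin{equation}\label{HS}
\norm{W\rho(a)W'^*}_2\leq\norm{a}\min\big(\norm{W\Omega}\norm{W'},\ \norm{W}\norm{W'\Omega}\big),
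\end{equation}
where the $2$-norm is taken with respect to $\Tr$. The dimension of $\cK$ is $\Tr(1)$. Modules of finite dimension are separable and are classified by their dimension (see \cite{JS}, Chapter 2).

\begin{lem}\label{morita} Let $M$ be a full II$_1$ factor and $N$ its commutant on a nonzero module of finite dimension. Then $N$ is a full II$_1$ factor, and there is an isomorphism of Polish groups $\kappa:\Out(N)\to\Out(M)$ such that
$$\kappa([\Ad u|_N])=[\Ad u|_M]$$
for every unitary $u$ on the module which normalises $M$.
\end{lem}

\begin{proof} These unitaries form a Polish group $\cU$, which maps continuously to $\Aut(M)$ and to $\Aut(N)$. Both maps are onto, since twisting a module by an automorphism preserves its dimension. Hence both are open. In each case the preimage of the inner automorphisms is $\cU(M)\cU(N)$, and this is closed because $M$ is full. So $N$ is full, and both outer automorphism groups are identified with $\cU/\cU(M)\cU(N)$. \end{proof}

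\begin{ex}\label{malg}{\bf Measure algebras} Write $\Z_2=\Z/2\Z$. For a standard probability space $(Y,\nu)$, let $L(Y)$ be the additive group of measurable functions $Y\to\Z_2$ modulo null sets. It is a Polish group for the norm $|f|=\nu\{f\neq0\}$. Multiplication by $(-1)^f$ embeds it as a closed subgroup of the unitary group of $L^2(Y,\nu)$.

If $\nu$ is nonatomic, then $L(Y)$ is path connected and
$$L(Y)\cong L(Y)^\N\cong L([0,1]).$$
This group is a centraliser group, and so it is realisable (\cite{vaes24}, Remark D).
\end{ex}

{\bf Notation:} We write $[\alpha]$ for the outer class of an automorphism $\alpha$, and $N^\beta$ for the fixed point algebra of an action $\beta$. The noncommutative $L^p$ space of $(P,\tau)$ is $L^p(P)$. Unitary representations of Polish groups are strongly continuous.

\section{Lifting small subgroups}

Fix a full II$_1$ factor $M$, with $u_1,\ldots,u_m$ and $K$ as in Theorem \ref{gap}. The set
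$$V_\varepsilon=\{[\alpha]:\ \norm{\alpha(u_i)-u_i}_2<\varepsilon\ \text{for all}\ i\}$$
is an open neighbourhood of the identity in $\Out(M)$. In this section $H\subseteq V_\varepsilon$ is a subgroup which is amenable as a discrete group, for instance an abelian subgroup. The constants implied by $O(\cdot)$ depend only on $K$, and $\varepsilon$ is assumed small in terms of $K$.

\begin{lem}\label{cocycle} There are representatives $\alpha_g$ of the elements $g\in H$, and unitaries $w(g,h)\in M$, such that $\alpha_1=\id$, $w(1,g)=w(g,1)=1$ and
\begin{itemize}
\item[(i)] $\alpha_g\alpha_h=\Ad w(g,h)\circ\alpha_{gh}$,
\item[(ii)] $\alpha_g(w(h,k))w(g,hk)=w(g,h)w(gh,k)$,
\item[(iii)] $\norm{\alpha_g(u_i)-u_i}_2<\varepsilon$ and $\norm{w(g,h)-1}_2=O(\varepsilon)$.
\end{itemize}
\end{lem}

\begin{proof} Choose $\alpha_g$ satisfying the first part of (iii), with $\alpha_1=\id$. Choose $w(g,h)$ satisfying (i) and $\tau(w(g,h))\geq0$. Then $w(1,g)=w(g,1)=1$. For $w=w(g,h)$ we have
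$$\norm{wu_iw^*-u_i}_2\leq\norm{u_i-\alpha_{gh}(u_i)}_2+\norm{\alpha_g\alpha_h(u_i)-u_i}_2<3\varepsilon,$$
so Theorem \ref{gap} gives
$$\norm{w-1}_2^2=2(1-\tau(w))\leq2(1-\tau(w)^2)=2\norm{w-\tau(w)1}_2^2=O(\varepsilon^2).$$

The left side of (ii) is a scalar multiple of the right side, and the scalars form a normalised $3$-cocycle on $H$. By the last estimate they can be written as $e^{it(g,h,k)}$ with $t(g,h,k)=O(\varepsilon)$. The number
$$t(h,k,l)-t(gh,k,l)+t(g,hk,l)-t(g,h,kl)+t(g,h,k)$$
lies in $2\pi\Z$ and is $O(\varepsilon)$, so it vanishes. Let $s(g,h)$ be the value of a left invariant mean on the function $l\mapsto t(g,h,l)$. Then $s=O(\varepsilon)$, $s(1,g)=s(g,1)=0$, and
$$s(h,k)-s(gh,k)+s(g,hk)-s(g,h)+t(g,h,k)=0.$$
Replacing $w(g,h)$ by $e^{is(g,h)}w(g,h)$ gives (ii) and preserves the other properties. \end{proof}

\begin{lem}\label{module} There are a normal $M$-module $\cK$, unitaries $\lambda_g$ on $\cK$ and a unit vector $\eta\in\cK$ such that, for all $x\in M$ and $g,h\in H$,
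$$\lambda_gx\lambda_g^*=\alpha_g(x),\qquad\lambda_g\lambda_h=w(g,h)\lambda_{gh},$$
$$\ip{\eta,x\eta}=\tau(x),\qquad\norm{\lambda_g\eta-\eta}=O(\varepsilon).$$
\end{lem}

\begin{proof} Form the algebraic twisted crossed product of $M$ by $(\alpha,w)$. This is the $*$-algebra of finite sums $\sum x_g\lambda_g$, subject to the first two relations, and $\tilde\tau(\sum x_g\lambda_g)=\tau(x_1)$ is a positive functional on it. For a finite nonempty set $F\subseteq H$, put $y_F=|F|^{-1/2}\sum_{h\in F}\lambda_h$ and $\psi_F=\tilde\tau(y_F^*\,\cdot\,y_F)$. Then
$$\psi_F(x\lambda_g)=\frac{1}{|F|}\sum_{h\in F\cap g^{-1}F}\tau(xw(g,h)).$$
Let $\psi$ be a pointwise cluster point of these functionals along a F\o lner net. It is positive, it restricts to $\tau$ on $M$, and
$$2-2\operatorname{Re}\psi(\lambda_g)\leq\sup_h\norm{w(g,h)-1}_2^2=O(\varepsilon^2).$$
Take $(\cK,\eta)$ to be its GNS representation, which is by bounded operators since the algebra is spanned by unitaries. The vectors $\lambda_gy\eta$ with $y\in M$ are total, and they induce the normal functionals $x\mapsto\tau(y^*\alpha_g^{-1}(x)y)$ on $M$. Hence $M$ acts normally. \end{proof}

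Let $\cN$ be the commutant of $M$ on $\cK$. Since $w(g,h)\in M$, the formula $\beta_g=\Ad\lambda_g|_{\cN}$ defines a homomorphism $H\to\Aut(\cN)$. At this stage we know nothing about its continuity.

\begin{prop}\label{irreducible} There is a nonzero projection $q\in\cN^\beta$ of finite trace such that $(q\cN^\beta q)'\cap q\cN q=\C q$.
\end{prop}

\begin{proof} Define $M$-linear isometries $W_g:L^2(M)\to\cK$ by $W_gx\Omega=x\lambda_g\eta$. Put $\theta(a)=W_1\rho(a)W_1^*$ and $e=\theta(1)$. Then $\theta$ is a trace preserving $*$-anti-isomorphism of $M$ onto $e\cN e$. From $\lambda_gW_1x\Omega=W_g\alpha_g(x)\Omega$ we get
$$\beta_g(\theta(a))=W_g\rho(\alpha_g(a))W_g^*.$$
In particular $\Tr(\beta_g(e))=1=\Tr(e)$, so $\beta$ preserves $\Tr$.

Let $a\in\{1,u_1,\ldots,u_m\}$. By (\ref{HS}) and the two lemmas,
$$\norm{\beta_g(\theta(a))-\theta(a)}_2\leq2\norm{\lambda_g\eta-\eta}+\norm{\alpha_g(a)-a}_2=O(\varepsilon).$$
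The $\norm{\cdot}_2$-closed convex hull of the orbit of $\theta(a)$ lies in the unit ball of $\cN$. Its unique element $a^\natural$ of least $2$-norm satisfies
\begin{equation}\label{natural}
a^\natural\in\cN^\beta,\qquad\|a^\natural-\theta(a)\|_2=O(\varepsilon).
\end{equation}
The positive contraction $d=(1^\natural)^2\in\cN^\beta$ then satisfies $\norm{d-e}_1=O(\varepsilon)$.

Set $\cA=(\cN^\beta)'\cap\cN$ and $\varphi(v)=\Tr(dv)/\Tr(d)$ for $v\in\cA$. The algebra $\cA$ is $\beta$-invariant, and $\varphi$ is a $\beta$-invariant normal tracial state on it. Let $v\in\cA$ be unitary and write $eve=\theta(b)$. By (\ref{natural}), the commutators of $v$ with $e$ and with each $\theta(u_i)$ have $2$-norm $O(\varepsilon)$. Consequently
$$\norm{b}_2\geq1-O(\varepsilon),\qquad\norm{bu_i-u_ib}_2=O(\varepsilon).$$
Theorem \ref{gap} gives $|\Tr(ev)|=|\tau(b)|\geq1-O(\varepsilon)$, and therefore $|\varphi(v)|>1/2$.

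Applying this to $v=2f-1$ shows that $\varphi(f)\notin[1/4,3/4]$ for every projection $f\in\cA$. Call $f$ small if $\varphi(f)<1/4$. The join of two small projections has trace less than $1/2$, so it is small. By normality there is a largest small projection, say $1-z$. Being canonical, $z$ is central in $\cA$ and is fixed by $\beta$. If $f\leq z$ is a projection in $\cA$, then one of $f$ and $z-f$ is small, and hence zero. Thus $\cA z=\C z$.

As $\Tr(dz)>0$, the projection $q=z\,1_{[r,1]}(d)$ is nonzero for some $r>0$. It lies in $\cN^\beta$ and has finite trace. Finally, let $x\in(q\cN^\beta q)'\cap q\cN q$. Choose partial isometries $v_j\in\cN^\beta$, one of them equal to $q$, with $v_j^*v_j\leq q$ and with $\sum v_jv_j^*$ equal to the central support of $q$ in $\cN^\beta$. Then $\sum v_jxv_j^*$ lies in $\cA$, and its product with $q$ is $x$. So $x\in\cA q=\C q$. \end{proof}

\begin{thm}\label{lifting} For every full II$_1$ factor $M$ there is a neighbourhood $V$ of the identity in $\Out(M)$ with the following property. Let $H\subseteq V$ be a closed subgroup of $\Out(M)$ which is amenable as a discrete group. Then there are a full II$_1$ factor $N$, an isomorphism of Polish groups $\kappa:\Out(N)\to\Out(M)$ and a continuous homomorphism $\beta:H\to\Aut(N)$ such that $\kappa([\beta_g])=g$ for all $g\in H$.
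\end{thm}

\begin{proof} Take $V=V_\varepsilon$ and $N=q\cN q$, and restrict $\beta$ to $N$. The factor $N$ is the commutant of $M$ on the module $q\cK$, which has finite dimension and is invariant under the $\lambda_g$. Lemma \ref{morita} provides $\kappa$, and $\kappa([\beta_g])=[\alpha_g]=g$.

To prove continuity, consider the closed subgroup
$$\widetilde H=\{\gamma\in\Aut(N):\ \gamma|_{N^\beta}=\id,\ \kappa([\gamma])\in H\}.$$
The map $\gamma\mapsto\kappa([\gamma])$ is a continuous homomorphism $\widetilde H\to H$. It is onto, since $\beta_g\in\widetilde H$. It is injective by Proposition \ref{irreducible}. Both groups are Polish, so the inverse is continuous, and the inverse is $\beta$. \end{proof}

\section{Representations of measure algebras}

Let $Y$ be a compact metrisable zero-dimensional space with a Borel probability measure $\nu$. The countable group $D(Y)=C(Y,\Z_2)$ has dense image in $L(Y)$. We write $\widehat D(Y)=\operatorname{Hom}(D(Y),\Z_2)$ for its compact dual.

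The finite subsets of $Y$ form a group $\Fin(Y)$ under symmetric difference. We regard it as a subgroup of $\widehat D(Y)$ through the pairing
$$\ip{f,S}=\sum_{y\in S}f(y).$$
The collection $\Fin_n(Y)$ of sets with at most $n$ points is compact, being a union of continuous images of $Y^0,\ldots,Y^n$.

The Borel functions $Y\to\Z_2$ form the smallest class which contains $D(Y)$ and is closed under pointwise limits of sequences. Hence $S\mapsto\ip{f,S}$ is Borel for every Borel $f$. For a Borel set $A$, the set $\{S:S\cap A\neq\emptyset\}$ is also Borel, as it is the union of the sets $\{S:\ip{f1_A,S}=1\}$ over $f\in D(Y)$.

\begin{defn} A projection valued measure $E$ on $\widehat D(Y)$ is \emph{admissible} if it is concentrated on $\Fin(Y)$, and $E\{S:S\cap A\neq\emptyset\}=0$ for every Borel set $A$ with $\nu(A)=0$.
\end{defn}

Fix a refining sequence $(\cP_k)$ of finite clopen partitions of $Y$ whose mesh tends to zero. For $\chi\in\widehat D(Y)$, call an atom $A\in\cP_k$ \emph{odd} if $\chi(1_A)=1$, and let $n_k(\chi)$ be the number of odd atoms. Every odd atom contains an odd atom of the next partition, so $n_k(\chi)$ is nondecreasing in $k$. If it is bounded, the odd atoms eventually form finitely many decreasing chains, and $\chi$ is the finite set of their limit points. Conversely, $n_k(S)$ increases to $|S|$ for each $S\in\Fin(Y)$.

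\begin{prop}\label{spectral} The formula
\begin{equation}\label{formula}
\pi(f)=\int(-1)^{\ip{f,S}}\,dE(S)
\end{equation}
gives a bijection between admissible projection valued measures and unitary representations of $L(Y)$.
\end{prop}

\begin{proof} If $E$ is admissible, then (\ref{formula}) depends only on the class of $f$ and defines a homomorphism. If $f_j\to0$ almost everywhere, then $\ip{f_j,S}\to0$ for $E$-almost every $S$. By passing to subsequences we see that $\pi$ is continuous.

Conversely, let $\pi$ be a unitary representation, and let $E$ be the spectral measure of the resulting representation of $D(Y)$. Fix a unit vector $\xi$ and put $\Prob=\ip{\xi,E(\cdot)\xi}$. Given $\varepsilon\in(0,1)$, choose $r\in(0,1)$ so that
$$\Prob\{\chi:\chi(f)=1\}=\tfrac14\norm{\pi(f)\xi-\xi}^2\leq\varepsilon\qquad(f\in D(Y),\ |f|<r).$$
Let $U$ be clopen with $\nu(U)<r$, and let $D(U)$ consist of the functions in $D(Y)$ supported in $U$. A nonzero character of a finite subgroup of $D(U)$ takes the value $1$ on half of its elements. Averaging over such subgroups, and letting them increase to $D(U)$, we obtain
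\begin{equation}\label{smallset}
\Prob\{\chi:\chi|_{D(U)}\neq0\}\leq2\varepsilon.
\end{equation}

Now form a random set $U$ by selecting each atom of $\cP_k$ independently with probability $\varepsilon r$. By Markov's inequality, $\nu(U)\geq r$ with probability at most $\varepsilon$. If $U$ contains an odd atom, then $\chi|_{D(U)}\neq0$. Hence
$$\int\big(1-(1-\varepsilon r)^{n_k(\chi)}\big)\,d\Prob(\chi)\leq3\varepsilon.$$
Letting $k\to\infty$ gives $\Prob\{\sup_kn_k=\infty\}\leq3\varepsilon$. As $\varepsilon$ and $\xi$ are arbitrary, $E$ is concentrated on $\Fin(Y)$.

A null set $A$ is contained in an open set of measure less than $r$, which is an increasing union of clopen sets. So (\ref{smallset}) gives $\Prob\{S:S\cap A\neq\emptyset\}\leq2\varepsilon$, and $E$ is admissible. The two sides of (\ref{formula}) are now continuous in $f$ and agree on $D(Y)$, so they are equal. \end{proof}

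The following lemma will allow us to pass from representations to actions.

\begin{lem}\label{density} Let $\sigma:L(Y)\to\Aut(P,\tau)$ be a continuous homomorphism, and let $E$ correspond to the induced representation on $L^2(P)$. Put
$$\cD_n=L^4(P)\cap E(\Fin_n(Y))L^2(P).$$
Then $\cD=\bigcup_n\cD_n$ is dense in $L^4(P)$.
\end{lem}

\begin{proof} Let $E_n=E\{S:|S|=n\}$ and $T_z=\sum_ne^{-nz}E_n$ for $\operatorname{Re}z\geq0$. Fix $t>0$. Let $f_k$ be the indicator function of a random union of atoms of $\cP_k$, each selected independently with probability $(1-e^{-t})/2$. The expectation of $\sigma_{f_k}$ acts on $L^2(P)$ as $\int e^{-tn_k}dE$, which converges strongly to $T_t$. So $T_t$ restricts to a unital, completely positive, trace preserving map of $P$. It is also self-adjoint on $L^2(P)$.

By the noncommutative form of Stein's theorem (\cite{JLX}, Chapter 5), such a semigroup is strongly continuous on $L^4(P)$, and extends there to an analytic semigroup on an open sector around the positive axis. As $L^4(P)$ embeds continuously in $L^2(P)$, the extension is $T_z$. Choose $t_0>0$ so that the segment $t_0+i[-\pi,\pi]$ lies in the sector. The identity
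$$E_n=\frac{e^{nt_0}}{2\pi}\int_{-\pi}^{\pi}e^{ins}\,T_{t_0+is}\,ds$$
shows that $E_n$ is bounded on $L^4(P)$, with norm at most a constant times $e^{nt_0}$.

Let $x\in L^4(P)$. For $t>t_0$ the series $T_tx=\sum e^{-nt}E_nx$ converges in $L^4(P)$. A bounded functional on $L^4(P)$ which annihilates $\cD$ therefore annihilates $T_tx$ for $t>t_0$. By analyticity it does so for all $t>0$, and hence it annihilates $x$. \end{proof}

\section{The group of coboundaries}

Let $\Gamma=F_3\times F_3$, with free generators $a_1,a_2,a_3$ for the first factor and $b_1,b_2,b_3$ for the second, and put $I=\{1,2,3\}^2$. Let $\overline\Gamma$ be the profinite completion of $\Gamma$, and equip
$$X=\overline\Gamma\times\Z_2^{\Gamma\times I}$$
with Haar measure. The group $\Gamma$ acts on the first factor by left translation, and on the second by $(\gamma\omega)(\gamma',p)=\omega(\gamma'\gamma,p)$. This is an action by measure preserving homeomorphisms. It is free at every point, since $\Gamma$ is residually finite.

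Define spaces of vertices, edges and squares by
$$Y_0=X,\qquad Y_1=X\times\{a_1,a_2,a_3,b_1,b_2,b_3\},\qquad Y_2=X\times I,$$
using the uniform probability measure on the finite factors. Define homomorphisms $\partial:\Fin(Y_k)\to\Fin(Y_{k-1})$ by
\begin{align*}
\partial(x,s)&=x+sx,\\
\partial(x,i,j)&=(x,a_i)+(a_ix,b_j)+(b_jx,a_i)+(x,b_j).
\end{align*}
The formula $(\delta f)(y)=\ip{f,\partial y}$ defines continuous homomorphisms $\delta:L(Y_{k-1})\to L(Y_k)$. They carry $D(Y_{k-1})$ into $D(Y_k)$ and satisfy $\delta\delta=0$.

\begin{defn} Set $\cC=L(Y_2)$, and let $\cB$ be the closure of $\delta L(Y_1)$ in $\cC$. We write $Z=\{S\in\Fin(Y_1):\partial S=0\}$ for the group of finite cycles, and $Z_n=Z\cap\Fin_n(Y_1)$.
\end{defn}

\begin{lem}\label{filling} The map $\partial:\Fin(Y_2)\to Z$ is a group isomorphism. Let $\Sigma$ be its inverse. Every square of $\Sigma(S)$ lies over a $\Gamma$-orbit which carries an edge of $S$. Each $Z_n$ is compact, and $\Sigma:Z_n\to\widehat D(Y_2)$ is continuous.
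\end{lem}

\begin{proof} The complex $\Fin(Y_2)\to\Fin(Y_1)\to\Fin(Y_0)$ is a direct sum over the orbits of $\Gamma$. As the action is free, each summand is the cellular chain complex modulo $2$ of the product of two $6$-regular trees. This product is contractible and two-dimensional, which gives the first two assertions.

The maps $\partial$ are restrictions of the duals of $\delta:D(Y_{k-1})\to D(Y_k)$, so they are continuous. In particular $Z_n$ is closed in $\Fin_n(Y_1)$, and hence compact.

An element of $Z_n$ is a sum of at most $n$ closed edge paths, each of length at most $n$. Up to translation, the product of trees contains only finitely many such paths. So there is an $n'$ with $\Sigma(Z_n)\subseteq\Fin_{n'}(Y_2)$. On the compact set $\Fin_{n'}(Y_2)$ the map $\partial$ is continuous and injective, and therefore has a continuous inverse. \end{proof}

\begin{prop}\label{proper} $\cB$ is a proper subgroup of $\cC$.
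\end{prop}

\begin{proof} Define $c\in D(Y_2)$ by $c(x,p)=\omega(1,p)$, where $x=(g,\omega)\in X$ and $p\in I$. Suppose that $c\in\cB$, and let $0<\varepsilon<1/4$. Then $|c-\delta f|<\varepsilon$ for some $f\in D(Y_1)$.

By continuity there are a normal subgroup $\Gamma_0$ of finite index and a finite set $W\subseteq\Gamma$ such that $f$, $\delta f$ and $c$ depend on $(g,\omega)$ only through $\omega|_{W\times I}$ and the image of $g$ in $Q=\Gamma/\Gamma_0$. Shrinking $\Gamma_0$, we may assume that $W$ maps injectively to $Q$. Put $n=|Q|$. The formula for $\delta$, applied to the action of $\Gamma$ on $Q$, defines a map $\delta_Q:\Z_2^{6n}\to\Z_2^{Q\times I}=\Z_2^{9n}$.

For $z\in\Z_2^{Q\times I}$ set $\omega_z(\gamma,p)=z(\gamma\Gamma_0,p)$ and $x_z=(1,\omega_z)$. The cochain $f_z(\gamma\Gamma_0,s)=f(\gamma x_z,s)$ is well defined, and
$$(z-\delta_Qf_z)(\gamma\Gamma_0,p)=(c-\delta f)(\gamma x_z,p).$$
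Choose $z$ and $\gamma\Gamma_0$ uniformly and independently. Then $(\gamma\omega_z)|_{W\times I}$ is uniformly distributed and independent of $\gamma\Gamma_0$. It follows that the average Hamming distance from $z$ to $\delta_Qf_z$ is $9n|c-\delta f|<9n\varepsilon$.

So at least half of all $z$ lie within distance $18n\varepsilon$ of the range of $\delta_Q$. This range has at most $2^{6n}$ elements. The usual bound for Hamming balls, in terms of the binary entropy $h$, gives
$$2^{9n-1}\leq2^{6n}\,2^{9nh(2\varepsilon)}.$$
Thus $h(2\varepsilon)\geq2/9$, which is false for small $\varepsilon$. \end{proof}

\begin{cor}\label{noretraction} No continuous homomorphism $r:\cC\to\cB$ restricts to the identity on $\cB$.
\end{cor}

\begin{proof} Given such an $r$, let $\pi(c)$ be multiplication by $(-1)^{c-r(c)}$ on $L^2(Y_2)$. This is a unitary representation of $\cC$ which is trivial on $\cB$. Let $E$ be given by Proposition \ref{spectral}. Since $D(Y_1)$ is countable, $E$-almost every $T\in\Fin(Y_2)$ satisfies $\ip{f,\partial T}=\ip{\delta f,T}=0$ for all $f\in D(Y_1)$. For these $T$ we have $\partial T=0$, so $T=0$ by Lemma \ref{filling}. Hence $\pi$ is trivial and $r(c)=c$ for every $c\in\cC$. This contradicts Proposition \ref{proper}. \end{proof}

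\section{Extension of actions}

Fix a continuous homomorphism $\sigma:\cB\to\Aut(P,\tau)$, and let $\pi$ be the induced representation on $L^2(P)$. Let $E$ be the admissible projection valued measure of the representation $\pi\circ\delta$ of $L(Y_1)$. Since $\delta\delta=0$ and $D(Y_0)$ is countable, $E$ is concentrated on $Z$.

\begin{lem}\label{extrep} The formula
$$\widetilde\pi(c)=\int_Z(-1)^{\ip{c,\Sigma(S)}}\,dE(S)$$
defines a unitary representation of $\cC$ which extends $\pi$ and takes values in $\pi(\cB)''$.
\end{lem}

\begin{proof} The map $\Sigma$ is Borel by Lemma \ref{filling}. Let $A\subseteq Y_2$ be a Borel null set. The edges lying over those orbits which carry a square of $A$ form a Borel null set $A'\subseteq Y_1$, and $\Sigma(S)$ can meet $A$ only if $S$ meets $A'$. Thus the image of $E$ under $\Sigma$ is admissible, and $\widetilde\pi$ is a unitary representation by Proposition \ref{spectral}.

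As $\ip{\delta f,\Sigma(S)}=\ip{f,S}$, it agrees with $\pi$ on $\delta L(Y_1)$, and hence on $\cB$. The last assertion holds because $E$ takes values in $\pi(\cB)''$. \end{proof}

\begin{thm}\label{extension} Every continuous homomorphism $\sigma:\cB\to\Aut(P,\tau)$ extends to a continuous homomorphism $\widetilde\sigma:\cC\to\Aut(P,\tau)$. The extension commutes with every element of $\Aut(P,\tau)$ which commutes with $\sigma$.
\end{thm}

\begin{proof} By Lemma \ref{extrep}, it suffices to show that $\widetilde\pi$ takes values in $\Aut(P,\tau)$. This group is closed in the unitary group of $L^2(P)$, so we need only consider $U=\widetilde\pi(c)$ with $c\in D(Y_2)$. Put
$$\epsilon(S)=(-1)^{\ip{c,\Sigma(S)}}.$$
By Lemma \ref{filling}, $\epsilon$ is a character of $Z$ which is continuous on each $Z_n$.

We have $U^2=1$ and $U1=1$. The involution $x\mapsto x^*$ of $L^2(P)$ commutes with the self-adjoint operators $\pi(\delta f)$. So it commutes with $E$ and with $U$. Let $\cD_n$ and $\cD$ be as in Lemma \ref{density}, for the action $\sigma\circ\delta$. These spaces are closed under the involution. We claim that
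\begin{equation}\label{mult}
Ux\in\cD_n,\qquad U(xy)=(Ux)(Uy)\qquad(x,y\in\cD_n),
\end{equation}
where the products lie in $L^2(P)$ by H\"older's inequality.

For a finite subgroup $F\subseteq D(Y_1)$ and a homomorphism $\chi:F\to\Z_2$, consider
$$p_\chi=\frac1{|F|}\sum_{f\in F}(-1)^{\chi(f)}\sigma_{\delta f}=E\{S:S|_F=\chi\}.$$
These projections preserve $\cD_n$ and sum to $1$. Because $\sigma$ acts by automorphisms, $(p_\chi x)(p_{\chi'}y)$ lies in the range of $p_{\chi+\chi'}$. For $x\in\cD_n$, the vector $p_\chi x$ vanishes unless $\chi=S|_F$ for some $S\in Z_n$. Since $Z_n+Z_n\subseteq Z_{2n}$, it follows that $xy$ is fixed by the spectral projection of
$$\{\zeta\in\widehat D(Y_1):\ \zeta|_F=S|_F\ \text{for some}\ S\in Z_{2n}\}.$$
As $F$ increases to $D(Y_1)$, these sets decrease to the compact set $Z_{2n}$. Therefore
\begin{equation}\label{product}
E(Z_{2n})(xy)=xy\qquad(x,y\in\cD_n).
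\end{equation}

By uniform continuity we can choose $F$ so that, for $S\in Z_{2n}$, the value $\epsilon(S)$ depends only on $S|_F$. By bilinearity it is enough to prove (\ref{mult}) when $x=p_\chi x$ and $y=p_{\chi'}y$, where $\chi=S|_F$ and $\chi'=S'|_F$ for some $S,S'\in Z_n$. In this case $Ux=\epsilon(S)x$ and $Uy=\epsilon(S')y$, while (\ref{product}) gives $U(xy)=\epsilon(S+S')xy$. The claim follows, since $\epsilon$ is a character.

For $x\in\cD$ we now have
$$\norm{Ux}_4^2=\norm{(Ux)^*(Ux)}_2=\norm{U(x^*x)}_2=\norm{x}_4^2.$$
By Lemma \ref{density}, $U$ restricts to an isometry of $L^4(P)$, and $U(xy)=(Ux)(Uy)$ for all $x,y\in L^4(P)$. If $x,y\in P$, then
$$\norm{(Ux)y}_2=\norm{U(x\,Uy)}_2\leq\norm{x}\norm{y}_2,$$
so $Ux\in P$. Hence $U$ restricts to a $*$-automorphism of $P$. It preserves $\tau$ because it is unitary and fixes $1$. \end{proof}

\section{Non realisability}

By Example \ref{malg}, $\cC$ is a centraliser group. So $\cB$ is isomorphic to a closed group of measure preserving transformations of a standard probability space.

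\begin{prop}\label{centraliser} $\cB$ is not a centraliser group of finite type. In particular it is not a centraliser group.
\end{prop}

\begin{proof} Suppose $\sigma$ is a topological isomorphism of $\cB$ onto the centraliser of a subgroup $\Lambda\subseteq\Aut(P,\tau)$. The extension $\widetilde\sigma$ of Theorem \ref{extension} commutes with $\Lambda$, so it takes values in $\sigma(\cB)$. Then $\sigma^{-1}\circ\widetilde\sigma$ contradicts Corollary \ref{noretraction}. \end{proof}

An outer automorphism group need not act on the factor, so this argument does not apply directly to $\Out(M)$. Passing to a countable power provides copies of $\cB$ which are small enough to be lifted.

\begin{thm}\label{main} The group $G=\cB^\N$ is isomorphic to a closed subgroup of $L([0,1])$, and so is abelian and unitarily representable. Let $M$ be any full II$_1$ factor, and let $O$ be any subgroup of $\Out(M)$ which contains the identity component. Then $G$ is not a retract of $O$. In particular, $G$ is not realisable.
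\end{thm}

\begin{proof} The first statement holds because $G$ is closed in $\cC^\N\cong L([0,1])$.

Suppose $\iota:G\to O$ and $r:O\to G$ are continuous homomorphisms with $r\circ\iota=\id$. Let $\iota_n:\cB\to O$ be the restriction of $\iota$ to the $n$th factor, and let $r_n:O\to\cB$ be the $n$th coordinate of $r$. Then $r_n\circ\iota_n=\id$. So $\iota_n$ is a homeomorphism onto its image $H_n$, which is therefore a closed abelian subgroup of $\Out(M)$.

Let $V$ be as in Theorem \ref{lifting}. Every neighbourhood of the identity in $G$ contains all but finitely many of the factors, so $H_n\subseteq V$ for some $n$. Theorem \ref{lifting} gives $N$, $\kappa$ and a continuous homomorphism
$$\sigma=\beta\circ\iota_n:\cB\to\Aut(N)$$
with $\kappa([\sigma_b])=\iota_n(b)$ for all $b\in\cB$. Extend it to $\widetilde\sigma:\cC\to\Aut(N)$ by Theorem \ref{extension}. As $\cC$ is connected, $\kappa([\widetilde\sigma_c])$ lies in $O$ for every $c\in\cC$. The map
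$$\cC\to\cB,\qquad c\mapsto r_n\big(\kappa([\widetilde\sigma_c])\big)$$
is then a continuous homomorphism which restricts to the identity on $\cB$. This contradicts Corollary \ref{noretraction}. \end{proof}

\begin{cor} Neither the class of realisable groups nor the class of centraliser groups is closed under passing to closed subgroups. For every Polish group $G'$, the product $G\times G'$ is not realisable.
\end{cor}

\begin{proof} The group $L([0,1])\cong\cC$ belongs to both classes by Example \ref{malg}. Now apply Theorem \ref{main} and Proposition \ref{centraliser}. The last statement holds because $G$ is a retract of $G\times G'$. \end{proof}

\begin{rems} 1. Every closed subgroup of $S_\infty$ is realisable (\cite{PV22}). Theorem \ref{main} shows that the corresponding statement fails for $\cU(\ell^2)$ and for the group of measure preserving transformations of $[0,1]$. It also fails for the unitary group of every II$_1$ factor, since each of these contains $L([0,1])$ as a closed subgroup.

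\noindent 2. The topology is essential. As an abstract group, $G$ is a vector space over $\Z_2$ with the cardinality of the continuum, so it is isomorphic to the realisable group $\Z_2^\N$.

\noindent 3. Our results do not give a description of all realisable groups. In particular, we do not know whether $\cB$ itself is realisable.
\end{rems}

\end{document}
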